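\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
\newcommand{\bff}{\mathbf f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Fl}{\mathcal F\!\ell}
\newcommand{\der}{\mathrm{der}}
\newcommand{\scon}{\mathrm{sc}}
\newcommand{\pot}[1]{[\![#1]\!]}
\newcommand{\rpot}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
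\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Local models via torus actions]{Normality and Cohen-Macaulayness\\ of local models via torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Haines and Richarz that parahoric local models, in mixed and in equal characteristic, are normal and Cohen-Macaulay with reduced special fiber. It uses neither the Coherence Conjecture nor nearby cycles, and it allows $p=2$. The only hypothesis is that the admissible locus is weakly normal, which holds for example if $p\nmid|\pi_1(G_\der)|$. We show that this hypothesis is necessary, and that the slightly weaker hypothesis in the original statement is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local model $M$ is a flat degeneration, over a discrete valuation ring, of a Schubert variety in an affine Grassmannian to a subscheme of a partial affine flag variety. Such schemes describe the singularities of Shimura varieties and of moduli of shtukas at places of parahoric level. They were constructed by Pappas-Zhu \cite{PZ13} and Levin \cite{Lev16} in mixed characteristic, and by Zhu \cite{Zhu14} and Richarz \cite{Ri16} in equal characteristic. The main theorem of Haines and Richarz \cite[Thm.~2.1]{HR19} says, under a normality hypothesis on Schubert varieties, that the special fiber of $M$ is the admissible locus $\cA$, that $M$ is normal, and that $M$ is Cohen-Macaulay if $p>2$.

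The hard part is the identification of the special fiber. In \cite{PZ13, HR19, FHLR25} it is deduced from the Coherence Conjecture, which Zhu \cite{Zhu14} proved using nearby cycles and a Frobenius splitting of the whole family. The work closest to ours is that of Gleason and Louren\c{c}o \cite{GL24}, who reduce the problem to showing that $M$ is unibranch. For tame groups in equal characteristic they show this by loop rotation, following \cite{LLHLM23}. In mixed characteristic, where loop rotation does not exist, they use nearby cycles on v-sheaves and Wakimoto filtrations. In both cases they need to know beforehand that the special fiber is supported on $\cA$, which is itself proved with nearby cycles (see \cite{Zhu14, HR20}). For the Cohen-Macaulay property, \cite{HR19} uses Zhu's splitting, and \cite{FHLR25} replaces it by a deformation result of Schwede and Singh. He, Schremmer and Yu \cite{HY25, HSY26} use the shellability of admissible sets instead. These last two methods take the description of the special fiber as an input.

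The aim of this note is to give a direct proof. Its only substantial input is the theorem of Faltings and Pappas-Rapoport on Schubert varieties, which the earlier proofs also use. Let $X$ be the normalization of $M$, and let $\Gm$ act on $X$, fiber by fiber, through a regular cocharacter $\chi$. A general point of the generic fiber flows to a fixed point, whose specialization we call $x_\chi$. We show that every Iwahori orbit in the special fiber which is contracted by $\chi$ lies in the closure of the orbit of $x_\chi$. Every orbit is contracted by some $\chi$. It follows at once that the special fiber of $X$ maps bijectively onto $\cA$ and is reduced. This argument (Proposition \ref{key}) is the new part of the note, and it is the same in mixed and in equal characteristic. The passage from $X$ to $M$ is then as in \cite[\S2]{GL24}, and the Cohen-Macaulay property follows as in \cite{FHLR25}. Both steps are short, and we prove them in full.

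One correction to the statement is unavoidable. In \cite{HR19} the generic fiber and the \emph{components} of $\cA$ are assumed to be normal. Under this hypothesis alone the theorem is false: in \S\ref{example} we give a counterexample with $G=\PGL_2$ over $\mathbb Q_2$. We assume instead that $\cA$ itself is \emph{weakly normal}. This holds in both families of examples given in \cite{HR19}, and it is implied by the conclusion of the theorem. Thus we prove that conclusion in every case in which it is true.

\section{Main result}\label{main_sec}

Let $F$ be a non-archimedean local field of residue characteristic $p$. Let $\breve F$ be the completion of its maximal unramified extension, and let $k$ be the residue field of $\breve F$. Fix a connected reductive $F$-group $G$, a conjugacy class $\{\mu\}$ of geometric cocharacters with reflex field $E$, and a parahoric model $\cG_\bff$ attached to a facet $\bff$. The class $\{\mu\}$ need not be minuscule.

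The standing assumptions on $G$ are those of \cite{HR19}. In characteristic $0$ we require $G=\Res_{K/F}G_1$, with $K/F$ finite and $G_1$ split by a tame extension of $K$. In characteristic $p$ we require $G_\scon=\prod_j\Res_{F_j/F}G_j$, with $F_j/F$ finite separable and $G_j$ split by a tame extension of $F_j$.

Let $M$ be the associated local model. It is flat and projective over $\cO_E$, and its generic fiber is the Schubert variety $\Gr_G^{\le\{\mu\}}$, whose dimension we call $d$. Its geometric special fiber $M_k$ is a closed subscheme of the partial affine flag variety over $k$ of a pair $(G^\flat,\bff^\flat)$. This pair is $(G,\bff)$ in equal characteristic, and is a tamely ramified function field analogue in mixed characteristic. The same flag variety contains the admissible locus $\cA=\cA(G,\{\mu\})$, a reduced union of Schubert varieties; see \S\ref{recollections}.

A reduced $k$-scheme $A$ of finite type is \emph{weakly normal} if every finite, bijective, birational morphism from a reduced scheme to $A$ is an isomorphism.

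\begin{thm}\label{main}
Assume that $\cA$ is weakly normal. Then the following hold, for any $p$.
\begin{enumerate}
\item[i)] We have $M_k=\cA$ as schemes, so the special fiber of $M$ is geometrically reduced. The irreducible components of $M_k$ are normal, Cohen-Macaulay and Frobenius split, and have rational singularities.
\item[ii)] The scheme $M$ is normal and Cohen-Macaulay, and its dualizing sheaf is $\omega_M=(\Omega^d_{M/\cO_E})^{**}$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{cases}
By Proposition \ref{schubert} iii), the hypothesis holds as soon as $\cA$ lies in a single normal Schubert variety. This covers the two situations of \cite[Rmk.~2.2 ii)]{HR19}.

i) Suppose that $p\nmid|\pi_1(G_\der)|$. Then all Schubert varieties are normal, by \cite[Thm.~8.4]{PR08} for tame groups and by \cite[Thm.~4.23]{FHLR25} for the remaining ones. Moreover, finitely many Schubert varieties in one connected component lie in a common one.

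ii) Suppose that $\bar\mu$ is minuscule for the \'echelonnage roots, and that the closure of $\bff$ contains a vertex which is special over $\breve F$. In the flag variety of that vertex, the parahoric orbit indexed by $\bar\mu$ is closed. Its preimage is a smooth Schubert variety containing $\cA$.
\end{rmk}

\begin{cor}\label{converse}
For any triple $(G,\{\mu\},\cG_\bff)$ as above, the normalization $\tilde M$ of $M$ satisfies Theorem \ref{main} ii\textup{)}. Its geometric special fiber is the weak normalization of $\cA$, and its components have the properties listed in Theorem \ref{main} i\textup{)}. Moreover, $M$ is normal if and only if $\cA$ is weakly normal.
\end{cor}

Theorem \ref{main} is proved in \S\S\ref{schubert_sec}--\ref{CM_sec}. The corollary and the counterexample are treated in \S\ref{last_sec}, and are not used before that.

\section{Preliminaries on Schubert varieties}\label{schubert_sec}

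In this section only, $G$ is a connected reductive group over $k\rpot u$ such that $G_\scon$ is a product of Weil restrictions of tame groups. Fix a maximal split torus $S$, an alcove $\ba$ in its apartment, and a facet $\bff$ in the closure of $\ba$. Put $B=L^+\cG_\ba$ and $\Fl=LG/L^+\cG_\bff$. Let $W$ be the Iwahori-Weyl group, with its length function $l$ and its Bruhat order, and let $W_\bff$ be the subgroup attached to $\bff$. An element $w\in W$ gives a point $e_w\in\Fl(k)$, a cell $C_w=Be_w$, and a \emph{Schubert variety} $S_w=\overline{C_w}$, with its reduced structure. Closures of $L^+\cG_\bff$-orbits are Schubert varieties in this sense.

\subsection{Recollections}\label{cells}
We use the following standard facts of Bruhat-Tits theory; see \cite{BT84} and \cite[\S\S8, 9]{PR08}. The cells $C_w$, for $w\in W/W_\bff$, partition $\Fl$. We have $e_w\in S_v$ if and only if $w\le v'$ for some $v'\in vW_\bff$. Put
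\[
\Phi(w)=\{\text{affine roots }\alpha \mid \alpha(\ba)>0>\alpha(w\bff)\}.
\]
If $w$ is the shortest element of $wW_\bff$, then the walls of these roots are exactly the walls separating $\ba$ from $w\ba$. Multiplying affine root groups in a suitable order gives a morphism $\mathbb A^{\Phi(w)}\to B$, and the composite
\begin{equation}\label{cell}
\mathbb A^{\Phi(w)}\longrightarrow B\xrightarrow{\ b\,\mapsto\, be_w\ } C_w
\end{equation}
is an isomorphism. Indeed, it is bijective by the Bruhat decomposition, and it is separable because the corresponding root vectors are independent in $\Lie G/\Lie\cG_{w\bff}$. As $C_w$ is smooth, Zariski's main theorem applies. The constant loops of $S$ act on the coordinate indexed by $\alpha$ through the vector part $\dot\alpha$ of $\alpha$.

\begin{thm}[Faltings \cite{Fa03}, Pappas-Rapoport {\cite[Thm.~8.4, Prop.~9.7]{PR08}}]\label{PR}
Let $G$ be simply connected and split by a tame extension. Then every Schubert variety in $\Fl$ is normal and Cohen-Macaulay with rational singularities, and is Frobenius split compatibly with the Schubert varieties contained in it.
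\end{thm}

The following consequences are well known; compare \cite[\S3]{HR19} and \cite{HLR}.

\begin{prop}\label{schubert}
Let $A\subset\Fl$ be a connected, reduced, finite union of Schubert varieties.
\begin{enumerate}
\item[i)] The normalization map of any Schubert variety is bijective.
\item[ii)] If $A$ is weakly normal, then it is Frobenius split. Its components are then normal, Cohen-Macaulay and Frobenius split, and have rational singularities.
\item[iii)] If $A$ lies in a normal Schubert variety, then it is weakly normal.
\end{enumerate}
\end{prop}

\begin{proof}
Translating by an element of $W$ of length zero, we may work in the neutral component. Weil restriction does not change loop groups over $k$, so Theorem \ref{PR} applies to the flag variety $\Fl_\scon$ of $G_\scon$. The groups $G_\scon$ and $G$ have the same affine Weyl group and the same affine root groups. By \eqref{cell}, the map from $\Fl_\scon$ to the neutral component of $\Fl$ is therefore bijective, and is an isomorphism on each cell. So the reduced preimage $A_\scon$ of $A$ is finite, bijective and birational over $A$. It is Frobenius split, being a union of compatibly split subvarieties of a large Schubert variety.

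If $A$ is a Schubert variety, then $A_\scon$ is its normalization, which gives i). If $A$ is weakly normal, then $A_\scon=A$, which gives ii). If $A$ lies in a normal Schubert variety $Y$, then $Y_\scon=Y$, and hence $A_\scon=A$. Frobenius split schemes are weakly normal \cite[Prop.~1.2.5]{BK05}, which gives iii).
\end{proof}

\subsection{Acute Schubert varieties}
Let $Y$ be an integral projective scheme over a field, with an action of $\Gm$. We say that $Y$ \emph{flows to} a rational point $y$ if $\lim_{t\to0}t\cdot y'=y$ for all geometric points $y'$ of some dense open subset. A cocharacter $\chi\in X_*(S)$ is \emph{regular} if no root vanishes on it. It defines an action of $\Gm$ on $\Fl$ through constant loops.

\begin{dfn}
Let $\chi$ be regular. We call $S_w$ \emph{$\chi$-acute} if $\langle\dot\alpha,\chi\rangle>0$ for all $\alpha\in\Phi(w)$.
\end{dfn}

By \eqref{cell}, this holds if and only if $S_w$ flows to $e_w$, and then every point of $C_w$ has limit $e_w$. The name comes from the acute cones of Haines and Ng\^o \cite[\S5]{HN02}, whose relation to the Bruhat order and to admissible sets is studied there and in \cite{HH17}.

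\begin{prop}\label{acute}
Let $Y\subset\Fl$ be a Schubert variety.
\begin{enumerate}
\item[i)] There is a regular $\chi$ for which $Y$ is $\chi$-acute.
\item[ii)] For every regular $\chi$, there is a $\chi$-acute Schubert variety $S_y\subset Y$ which contains all $\chi$-acute Schubert varieties in $Y$. Moreover, $Y$ flows to $e_y$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose points $o\in\ba$ and $v\in\bff$. Every $\alpha\in\Phi(w)$ satisfies $\langle\dot\alpha,o-wv\rangle>0$. So $S_w$ is $\chi$-acute whenever $o-wv$ lies in the closure of the Weyl chamber of $\chi$. This proves i).

For ii), let $\tau=\chi(u)^N$. It translates the apartment by $-N\chi$, and it commutes with the constant loops of $S$. Since $o-\tau wv=o-wv+N\chi$, we can fix $N>0$ such that $S_{\tau w}$ is $\chi$-acute for each of the finitely many points $e_w\in Y$.

Let $C_{\tau y}$ be the cell containing the generic point of $\tau Y$. Then $\tau Y\subset S_{\tau y}$, so $U=Y\cap\tau^{-1}C_{\tau y}$ is open and dense in $Y$. By i), some cocharacter contracts $C_{\tau y}$ to $e_{\tau y}$. It preserves the closed set $\tau Y$, so $e_y\in U$. By the choice of $N$, it follows that $S_{\tau y}$ is $\chi$-acute. Hence every point of $U$ has limit $e_y$ under $\chi$. As $U$ meets $S_y$, both $Y$ and $S_y$ flow to $e_y$. In particular, $S_y$ is $\chi$-acute.

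Now let $S_w\subset Y$ be $\chi$-acute, with $w$ shortest in $wW_\bff$. Since $e_{\tau w}\in\tau Y\subset S_{\tau y}$, we have
\[
\tau w\le\tau y'\qquad\text{for some }y'\in yW_\bff.
\]
A minimal gallery from $\ba$ to $\tau\ba$ crosses each of its walls in the direction of $-\chi$. By acuteness, so does a minimal gallery from $\tau\ba$ to $\tau w\ba$. Their concatenation therefore crosses no wall twice, so $l(\tau w)=l(\tau)+l(w)$. If $s$ is a simple reflection and $a<sa\le sb$, then $a\le b$ by the lifting property of the Bruhat order. Applying this along a reduced expression for $\tau$ gives $w\le y'$. Thus $S_w\subset S_y$.
\end{proof}

\section{Reducedness of special fibers}\label{reduced_sec}

We return to the notation of \S\ref{main_sec}, and apply \S\ref{schubert_sec} to $(G^\flat,\bff^\flat)$ over $k\rpot u$. Let $L=\breve E$, with ring of integers $\cO$ and uniformizer $\pi$. The scheme $M_\cO$ is integral, since it is flat with integral generic fiber.

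\subsection{Recollections}\label{recollections}
The construction of $M$ comes with a maximal $\breve F$-split torus $S\subset G_{\breve F}$ whose apartment contains $\bff$. Its centralizer $T$ is a maximal torus. The lattice $X_*(S)$, the relative roots and the Iwahori-Weyl group $W$ are identified with those of $G^\flat$. For $\lambda\in X_*(T)$, let $\bar\lambda$ be its class in the inertia coinvariants $X_*(T)_I\subset W$.

By definition, $M$ is the closure of $\Gr_G^{\le\{\mu\}}$ in a Beilinson-Drinfeld Grassmannian. We need two basic properties of this construction, the second of which is a computation for the torus $T$. See \cite[\S\S6, 7, 9.2]{PZ13}, \cite[\S4]{Lev16} and \cite[\S\S4, 5]{HR20} in mixed characteristic, and \cite[\S3]{Zhu14} and \cite[\S\S2, 3]{Ri16} in equal characteristic.

\begin{enumerate}
\item[(M1)] The global positive loop group acts on $M_\cO$ through a smooth affine $\cO$-group scheme $H$. On the two fibers this gives the usual actions of $L^+G$ and of $L^+\cG_{\bff^\flat}\supset B$. Through constant loops, each $\chi\in X_*(S)$ defines a homomorphism $\mathbb G_{m,\cO}\to H$ inducing $\chi$ on both fibers.
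\item[(M2)] For $\lambda\in X_*(T)$, the point $z^\lambda$ of $\Gr_G$ specializes to $e_{\bar\lambda}\in\Fl(k)$. Here $z$ is the loop variable on the generic fiber.
\end{enumerate}

A regular $\chi\in X_*(S)$ determines a Borel subgroup $TU_\chi$ of $G_{\breve F}$, whose roots are those that are positive on $\chi$. Let $\mu_\chi\in X_*(T)$ be the member of $\{\mu\}$ which is dominant for this Borel subgroup. Being unique, it is defined over $L$. The classes $\bar\mu_\chi$ form one orbit under the relative Weyl group, and by definition
\[
\cA=\bigcup_\chi\ \overline{L^+\cG_{\bff^\flat}\cdot e_{\bar\mu_\chi}}.
\]
The $L^+U_\chi$-orbit of $z^{\mu_\chi}$ has dimension $\langle2\rho,\mu_\chi\rangle=d$, so it is a smooth open subset of $M_L$. As $\chi$ contracts $L^+U_\chi$, it contracts this open subset to $z^{\mu_\chi}$.

The next proposition requires no hypothesis on $\cA$.

\begin{prop}\label{key}
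Let $\nu\colon X\to M_\cO$ be the normalization. Then $X_k$ is reduced, and $\nu$ induces a finite, bijective, birational morphism $X_k\to\cA$.
\end{prop}

\subsection{A lemma on torus actions}

\begin{lem}\label{flow}
Let $X$ be a normal integral scheme, flat and projective over $\cO$, with an action of $\mathbb G_{m,\cO}$. Suppose that $X_L$ flows to $\sigma\in X(L)$. Let $x\in X(k)$ be a point such that every irreducible component of $X_k$ through $x$ flows to $x$. Then $x$ is the specialization of $\sigma$.
\end{lem}

\begin{proof}
The point $x$ is fixed, and it has a $\Gm$-stable affine open neighborhood $\Spec R$. We recall the standard argument for this, cf.~\cite{Su74}. As $X$ is normal, $\Pic(\Gm\times X)=\Pic(X)$. So the pullbacks of an ample line bundle $\cL$ along the action and along the projection are isomorphic. An isomorphism which is the identity on $1\times X$ satisfies the cocycle condition, because all units on $\Gm^2\times X$ have the form $ct_1^it_2^j$. Now take the non-vanishing locus of a homogeneous section of a power of $\cL$ which is nonzero at $x$.

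Write $R=\bigoplus_nR_n$, where $f(t\cdot y)=t^nf(y)$ for $f\in R_n$. We claim that $R_n=0$ for $n<0$. Suppose that $0\ne f\in R_n$ with $n<0$. Let $Y_1,\dots,Y_r$ be the components of $X_k$ through $x$, let $v_1,\dots,v_r$ be their valuations, and let $V\subset\Spec R$ be the complement of the other components. Write
\[
\min_i\ v_i(f)/v_i(\pi)=b/a,\qquad a>0,\ b\ge0,
\]
and say that the minimum is attained at $i=1$. The function $g=f^a/\pi^b$ has no poles on $V$, so it is regular there by normality. It does not vanish identically on $Y_1$. For a general $y\in Y_1(k)$, the map $t\mapsto t\cdot y$ extends to a morphism $\mathbb A^1\to V$ sending $0$ to $x$. But $g(t\cdot y)=t^{an}g(y)$ has a pole at $t=0$. This contradiction proves the claim.

The composite $R\to R_0\subset R$ is therefore a ring homomorphism. The corresponding endomorphism of $\Spec R$ sends each point to its limit. It maps the generic point to $\sigma$ and fixes $x$. By continuity, $x$ lies in the closure of $\sigma$.
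\end{proof}

\subsection{Proof of Proposition \ref{key}}
The map $\nu$ is finite because $\cO$ is excellent. Since $H$ is smooth, $H\times_\cO X$ is normal, so the action of $H$ lifts to $X$. In particular, the connected group $B$ acts on $X_k$ and preserves each irreducible component. Over the smooth locus of $M_L$, the map $\nu$ is an isomorphism. So for each regular $\chi$ the point $z^{\mu_\chi}$ lifts to a point $\sigma_\chi\in X(L)=X(\cO)$, and $X_L$ flows to $\sigma_\chi$ under $\chi$. Let $x_\chi\in X(k)$ be its specialization, and put $Z_\chi=\overline{Bx_\chi}$. By (M2), we have $\nu(Z_\chi)=S_{\bar\mu_\chi}$.

\subsubsection*{Step 1} \emph{Let $Z\subset X_k$ be a $B$-stable integral closed subscheme. Then $\nu(Z)$ is a Schubert variety $S_w$, and $Z\to S_w$ is a birational homeomorphism.}

The set $\nu(Z)$ is closed, irreducible and $B$-stable, so it is some $S_w$. Choose $x\in Z(k)$ above $e_w$. By \eqref{cell}, acting on $x$ gives a section of $Z\to S_w$ over $C_w$. This section is a closed immersion into the preimage of $C_w$ in $Z$, which is integral of the same dimension. So it is an isomorphism, and $Z\to S_w$ is finite and birational. The normalization of $S_w$ therefore maps onto $Z$, and Proposition \ref{schubert} i) shows that $Z\to S_w$ is bijective. This proves the assertion, and shows that $Z=\overline{Bx}$.

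We call $Z$ \emph{$\chi$-acute} if $\nu(Z)$ is.

\subsubsection*{Step 2} \emph{Every $\chi$-acute $Z$ is contained in $Z_\chi$.}

We may assume that $Z$ is maximal among the $\chi$-acute subschemes. Write $\nu(Z)=S_w$ and $Z=\overline{Bx}$ with $\nu(x)=e_w$. Let $Y$ be any component of $X_k$ through $x$. It contains $Z$. Let $S_y\subset\nu(Y)$ be given by Proposition \ref{acute} ii), so that $S_w\subset S_y$ and $\nu(Y)$ flows to $e_y$. By Step 1, the map $Y\to\nu(Y)$ is an equivariant homeomorphism. So the reduced preimage of $S_y$ in $Y$ is $\chi$-acute and contains $Z$. By maximality, $S_y=S_w$. Hence $\nu(Y)$ flows to $e_w$, and $Y$ flows to $x$. As this holds for every $Y$ through $x$, Lemma \ref{flow} gives $x=x_\chi$.

\subsubsection*{Step 3} \emph{The map $\nu$ sends $X_k$ bijectively onto $\cA$.}

Given a cell $C_w$, choose $\chi$ such that $S_w$ is $\chi$-acute, using Proposition \ref{acute} i). For every $x\in X(k)$ above $C_w$, the subscheme $\overline{Bx}$ is $\chi$-acute, so $x\in Z_\chi$ by Step 2. Thus the whole preimage of $C_w$ lies in $Z_\chi$, on which $\nu$ is injective by Step 1. Hence $\nu$ is injective on $X_k$, with image $\bigcup_\chi S_{\bar\mu_\chi}$. This image is the underlying set of $M_k$, so it is stable under $L^+\cG_{\bff^\flat}$. It is therefore equal to $\cA$.

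\subsubsection*{Step 4} \emph{The scheme $X_k$ is reduced.}

As $X$ is normal, $X_k$ has no embedded points. It suffices to show that $X_k$ is reduced at the generic point of each component $Y$. By Proposition \ref{acute} i) and Step 2, we have $Y=Z_\chi$ for some $\chi$. The regular locus of $X$ is open, and by normality it contains the generic point of $Y$. So it meets the dense orbit $Bx_\chi$. It is stable under $H(\cO)$, which surjects onto $H(k)$ by Hensel's lemma. Hence $X$ is regular at $x_\chi$. The section $\sigma_\chi$ gives a local $\cO$-algebra map $\cO_{X,x_\chi}\to\cO$, which shows that $\pi\notin\fm_{x_\chi}^2$. So $X_k$ is regular at $x_\chi$, and hence at the generic point of $Y$.

\medskip
By Steps 3 and 4, the map $\nu$ induces a finite bijective morphism $X_k\to\cA$. It is birational by Step 1, applied to the components of $X_k$. \qed

\subsection{Proof of Theorem \ref{main} i) and of normality}\label{proof_i}
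Assume that $\cA$ is weakly normal. By Proposition \ref{key}, the map $X_k\to\cA$ is an isomorphism. So $X_k\to M_k$ is a closed immersion, and the cokernel of $\cO_{M_\cO}\to\nu_*\cO_X$ vanishes modulo $\pi$. By Nakayama's lemma its support misses the special fiber, and by properness its support is empty. Thus $X=M_\cO$ and $M_k=\cA$. The scheme $M$ is normal by faithfully flat descent. The assertions about the components follow from Proposition \ref{schubert} ii). \qed

\begin{rmk}
Let $\cL$ be an ample line bundle on such an $M$. As $\cA$ is Frobenius split, $\cL|_\cA$ has no higher cohomology \cite[Thm.~1.2.8]{BK05}. Hence $\dim_E\Gamma(M_E,\cL)=\dim_k\Gamma(\cA,\cL)$. So the equality which \cite{PZ13, HR19} take from the Coherence Conjecture is here a consequence of the theorem.
\end{rmk}

\section{Cohen-Macaulayness}\label{CM_sec}

\subsection{A lemma on Frobenius splittings}
The following argument is known. Compare the appendix of Schwede and Singh to \cite{HMS14}, which is applied to local models in \cite{FHLR25}, and also \cite[Prop.~5.5]{HR19}.

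\begin{lem}\label{CM}
Let $X$ be an integral scheme, flat and of finite type over $k\pot\pi$. If its generic fiber is Cohen-Macaulay and its special fiber is Frobenius split, then $X$ is Cohen-Macaulay.
\end{lem}

\begin{proof}
Let $(R,\fm)$ be the local ring at a point of the special fiber, and let $i\ge1$ be its depth. Suppose that $i<\dim R$. Write $R=Q/\mathfrak p$ with $Q$ regular local of dimension $n$. Then $n-i$ exceeds the height of $\mathfrak p$, so the finite $R$-module $\Ext_Q^{n-i}(R,Q)$ vanishes wherever $R$ is Cohen-Macaulay. It is therefore killed by a power of $\pi$. By local duality, so is $H^i_\fm(R)$.

Since $H^{i-1}_\fm(R)=0$, the sequence $0\to R\xrightarrow{\pi}R\to R/\pi\to0$ gives an injection
\[
\delta\colon H^{i-1}_\fm(R/\pi)\hookrightarrow H^i_\fm(R).
\]
Let $\varphi$ denote Frobenius. The additive maps $(\pi^{p^e-1}\varphi^e,\varphi^e,\varphi^e)$ form an endomorphism of this sequence. Hence $\delta\varphi^e=\pi^{p^e-1}\varphi^e\delta$, which is zero for large $e$. But $\varphi$ is injective on $H^{i-1}_\fm(R/\pi)$, because $R/\pi$ is Frobenius split. So $H^{i-1}_\fm(R/\pi)=0$. This is impossible, as $R/\pi$ has depth $i-1$.
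\end{proof}

\subsection{Proof of Theorem \ref{main} ii)}\label{proof_ii}
By \S\ref{proof_i} and Proposition \ref{schubert} ii), the scheme $M_\cO$ is normal and $M_k=\cA$ is Frobenius split.

\subsubsection*{Equal characteristic}
After a finite separable extension of $L$, the normal variety $M_L$ becomes the base change of a Schubert variety over $k$ in the affine Grassmannian of a split group. That Schubert variety is then normal, hence Cohen-Macaulay by Proposition \ref{schubert} ii). By Lemma \ref{CM}, the scheme $M_\cO$ is Cohen-Macaulay. So are $M$ and the Cartier divisor $\cA\subset M_\cO$.

\subsubsection*{Mixed characteristic}
As in \cite{HR19}, we realize $\cA$ as an admissible locus for $G^\flat$. Over $\breve F$, the group $G$ is a product of groups of the form $\Res_{\breve K/\breve F}G_1$, and $G^\flat$ decomposes accordingly. We describe the construction for one factor. Write $T=\Res_{\breve K/\breve F}T_1$, so that $X_*(T)=\mathbb Z[I]\otimes_{\mathbb Z[I_K]}X_*(T_1)$. Fix a regular $\chi$, and write $\mu_\chi=\sum_j\gamma_j\otimes\mu_j$, where the $\gamma_j$ represent $I/I_K$. Each $\mu_j$ is dominant. So $\mu^\flat=\sum_j\mu_j$ is dominant, and its class in $X_*(T_1)_{I_K}=X_*(T)_I$ is $\bar\mu_\chi$. By construction, $G^\flat$ has the same based root datum as $G_1$, with the same action of tame inertia. Viewing $\mu^\flat$ as a cocharacter of $G^\flat$, we get
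\[
\cA(G,\{\mu\})=\cA(G^\flat,\{\mu^\flat\}).
\]
This scheme is weakly normal by assumption, hence Cohen-Macaulay by the equal characteristic case. By flatness, $M$ is Cohen-Macaulay along its special fiber. Every point of $M$ specializes into the special fiber, so $M$ is Cohen-Macaulay.

\subsubsection*{The dualizing sheaf}
Let $U\subset M$ be the locus which is smooth over $\cO_E$. It contains the generic points of the special fiber, which is geometrically reduced. It also contains the open $L^+G$-orbit in the generic fiber, and all other orbits there have even codimension. So $M\setminus U$ has codimension at least $2$. On the normal scheme $M$, the sheaves $\omega_M$ and $(\Omega^d_{M/\cO_E})^{**}$ are reflexive, the first because it is maximal Cohen-Macaulay. Both restrict to $\Omega^d_{U/\cO_E}$ on $U$, so they agree. \qed

\section{Non-normal local models}\label{last_sec}

\subsection{Proof of Corollary \ref{converse}}\label{proof_cor}
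Let $G'\to G$ be a central extension of reductive groups, and let $\{\mu'\}$ be a lift of $\{\mu\}$, with reflex field $E'$. In mixed characteristic we take $G'$ to be the Weil restriction of a tame central extension of $G_1$. Let $M'$ be the local model of $(G',\{\mu'\})$ at $\bff$, and put $\cO'=\cO_{\breve E'}$. Functoriality of the construction gives a proper map $M'_{\cO'}\to M_{\cO'}$, which is the natural map on each fiber; cf.~\cite[\S2.2]{KP18}. The description of cells in \S\ref{cells} holds over any algebraically closed field. As in the proof of Proposition \ref{schubert}, it shows that this map is injective on both geometric fibers and is an isomorphism on cells. So the map is finite and birational.

Now take for $G'$ a $z$-extension, which can be chosen as required by \cite[Prop.~3.1]{MS82}. The class $\{\mu\}$ lifts because the kernel is a torus. As $G'_\der$ is simply connected, Theorem \ref{main} applies to $M'$ by Remark \ref{cases} i). Thus $M'_{\cO'}$ is the normalization of $M_{\cO'}$.

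On the other hand, $\tilde M_\cO=X$, because $\cO_E\to\cO$ is a regular homomorphism. The scheme $X_{\cO'}$ has normal generic fiber, and it has reduced special fiber by Proposition \ref{key}. It is therefore normal by Serre's criterion, and so $\tilde M_{\cO'}\simeq M'_{\cO'}$. Hence $\tilde M$ is Cohen-Macaulay, and $\tilde M_k\simeq M'_k$ is weakly normal with components as stated. By Proposition \ref{key}, it is the weak normalization of $\cA$. The dualizing sheaf is computed as in \S\ref{proof_ii}.

Finally, if $M$ is normal, then $M_k=X_k$ equals $\cA$ by Proposition \ref{key}, so $\cA$ is weakly normal. The converse is Theorem \ref{main}. \qed

\subsection{An example}\label{example}
Let $F=\mathbb Q_2$ and $G=\PGL_2$. Let $\bff$ be an alcove, and let $\mu$ be the coroot. We show that the hypothesis of \cite[Thm.~2.1]{HR19} holds and that both parts of its conclusion fail. The same applies to the form of the criterion given in \cite[Cor.~9.2(1)]{HLR}.

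The geometric generic fiber is normal, being a Schubert variety in characteristic $0$. The components of $\cA$ are $S_{s_0s_1}$ and $S_{s_1s_0}$, where $s_0,s_1$ are the simple reflections. Let $P_0,P_1\supset B$ be the corresponding parahoric subgroups. Then $S_{s_0s_1}$ is the preimage of the closed orbit $P_0P_1/P_1$ under the smooth map $LG^\flat/B\to LG^\flat/P_1$. So it is smooth, and by symmetry so is $S_{s_1s_0}$.

Let $M'$ be the local model for $\SL_2$ and the same $\mu$. Here the Pappas-Zhu group scheme over $\mathbb Z_2[u]$ consists of the matrices whose lower left entry is a multiple of $u$, and the loop variable is $z=u-2$. Over the domain $R=\mathbb Z_2[a,b,c]/(a^2-bc(a-2))$, the matrix
\[
g=\frac1z\begin{pmatrix}z+a& b\\ uc& z+bc-a\end{pmatrix}
\]
has determinant $1$. As $g$ has only a simple pole at $z=0$, it sends the generic point of $\Spec R$ into $\Gr_{\SL_2}^{\le\{\mu\}}$. So it defines a morphism $\Spec R\to M'$. At the point $(a,b,c)=(\epsilon,0,0)$, with values in $\mathbb F_2[\epsilon]/(\epsilon^2)$, the matrix $g$ becomes the scalar $1+\epsilon u^{-1}$. This is a nonzero tangent vector to $M'$, because it has a pole. It maps to zero for $\PGL_2$, because it is a scalar.

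So the map $M'\to M$, which is finite and birational by \S\ref{proof_cor}, is not an isomorphism. Hence $M$ is not normal. Since its generic fiber is normal, Serre's criterion shows that its special fiber is not reduced.

\begin{rmk}
By Theorem \ref{main}, this $\cA$ is not weakly normal, although its components are smooth. The step that fails in \cite{HR19} is in the proof of Lemma 4.1, where the isomorphism $\cA_\scon\simeq\cA$ is inferred from the normality of the components. That isomorphism is equivalent to the hypothesis of Theorem \ref{main}. Bieker \cite{Bie25} observed that the analogous model in equal characteristic $2$ is not normal; in that case the generic fiber is already not normal.
\end{rmk}

\end{document}
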